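# Hopf algebras of polynomial growth with a noetherian filtration are Artin–Schelter Gorenstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brown–Goodearl conjecture says that every noetherian Hopf algebra is Artin–Schelter Gorenstein. We prove it, over any field, for Hopf algebras of finite Gelfand–Kirillov dimension that have a locally finite algebra filtration with noetherian associated graded ring. We also prove it for all noetherian connected graded braided Hopf algebras of finite GK dimension, in particular for Nichols algebras. We assume no polynomial identity, normal elements, PBW basis or dualizing complex.

## 1. Introduction

Throughout, $k$ is an arbitrary field, $\otimes=\otimes_k$, and noetherian means left and right noetherian.

An augmented algebra $A$ is *AS-Gorenstein of dimension $d$* if the following holds on both sides: $A$ has injective dimension $d$, and $\operatorname{Ext}^i(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.

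A *noetherian filtration* of $A$ is an exhaustive algebra filtration $1\in G_0\subseteq G_1\subseteq\cdots$ by finite-dimensional subspaces such that $\operatorname{gr}A$ is noetherian.

Brown and Goodearl [BG] asked whether every noetherian Hopf algebra has finite injective dimension. The conjecture that it is always AS-Gorenstein is surveyed in [Br].

### Previous results

The strongest general results known to me are the following.

* Wu and Zhang [WZ] proved the conjecture for affine noetherian PI Hopf algebras. Huang, Tang, Wang and Zhang [HTWZ] removed the word "affine".
* Lu, Wu and Zhang [LWZ] proved it when there is a noetherian filtration such that $\operatorname{gr}H$ is connected and has *enough normal elements*. This means that every non-simple graded prime factor contains a nonzero homogeneous normal element of positive degree. Their hypothesis forces finite GK dimension; see [Br, §3.2].
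* For braided Hopf algebras, the affine noetherian PI case is due to Wu and Zhu (see [CDX, §1]). Chao, Dai and Xu [CDX] proved further PI cases.

The conjecture is also known for several explicit families, listed in [Br, §3.2]. They include quantum groups, polycyclic group algebras, and connected Hopf algebras of finite GK dimension in characteristic zero.

### New results

**Theorem A.** *Let $H$ be a Hopf algebra of finite GK dimension whose underlying algebra has a noetherian filtration. Then $H$ is AS-Gorenstein, of dimension at most $\operatorname{GKdim}H$.*

The filtration need not be compatible with the coproduct. By [BZ], such an $H$ has a rigid dualizing complex, which is a shift of a twist of $H$.

**Theorem B.** *Let $K$ be a Hopf algebra with bijective antipode, and let $\mathfrak B$ be a connected $\mathbb N$-graded Hopf algebra in ${}^K_K\mathcal{YD}$. If $\mathfrak B$ is noetherian of finite GK dimension, then $\mathfrak B$ is AS-Gorenstein, of dimension at most $\operatorname{GKdim}\mathfrak B$.*

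Both theorems follow from a support estimate.

**Theorem C.** *Let $A$ be an algebra as in Theorem A or B, and put $n=\operatorname{GKdim}A$. Let $M$ be a finitely generated left or right $A$-module. Then $\operatorname{Ext}^N(M,A)=0$ for $N>n$, and for all $N$*
$$\operatorname{GKdim}\operatorname{Ext}^N(M,A)\le\min\{\,n-N,\ \operatorname{GKdim}M\,\}.$$
*If $M$ is finite-dimensional, then so is $\operatorname{Ext}^N(M,A)$.*

**Corollary D.** *Let $H$ be a pointed Hopf algebra of finite GK dimension. If the graded algebra associated with its coradical filtration is noetherian, then $H$ is AS-Gorenstein.*

We do not prove the unrestricted conjecture, since our argument needs both polynomial growth and the degree bound (AR) below. We also do not prove the Auslander or Cohen–Macaulay properties, which [WZ] and [LWZ] obtain under their stronger hypotheses.

### Method

Our argument resembles a step in the construction of residue complexes by Yekutieli and Zhang [YZ, §4]. They test an injective resolution against the bimodules $A/\mathfrak p$ and measure the resulting Ext bimodule from both sides. Comparing the two measurements ties cohomological degree to dimension of support. Their argument needs many two-sided ideals, and so it applies to FBN and PI rings.

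We make a similar comparison with different test bimodules, which we call *tilings*. They are bimodules between $H$ and an auxiliary ring $\Lambda$ that carries a rank. Against a tensor power of a tiling, the rank of Ext on the auxiliary side can be computed exactly, while its size on the $A$-side is bounded by growth. Each cohomological degree contributes one ratio of boundary to volume.

Two ideas are borrowed. The tensor powers imitate cup-length arguments and the random partitions used to bound asymptotic dimension. The tilings are related to Elek's linear version of Ornstein–Weiss tilings [El].

We use Sciandra's theorem that a noetherian Hopf algebra has bijective antipode [Sc, Theorem 6.1]. Summation signs are omitted in Sweedler notation.

## 2. A common setting

**Lemma 2.1.** *Let $G$ be a noetherian filtration of $A$. Then $A$ is affine. Let $F$ be either $G$ or the filtration by powers of a finite-dimensional generating subspace containing $1$. There is an integer $e$ with $F_t\subseteq G_{et}$ and $G_t\subseteq F_{et}$ for all $t\ge1$. Moreover:*

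**(AR)** *For every homomorphism $\partial:A^a\to A^b$ of left modules there is $C$ such that*
$$\operatorname{im}\partial\cap F_t^{\oplus b}\subseteq\partial(F_{Ct}^{\oplus a})\qquad(t\ge1).$$

*Proof.* The positive-degree part of $\operatorname{gr}A$ is generated as a left ideal in degrees at most some $e_0\geq 1$. Hence $G_t\subseteq G_{t-1}G_{e_0}$, and so $G_t\subseteq(G_{e_0})^t$ for $t\ge1$. This shows that $A$ is affine and gives the comparison of filtrations.

It now suffices to prove (AR) for $G$. Give $\operatorname{im}\partial$ the induced filtration. Its associated graded module is finitely generated. Lift homogeneous generators of degrees $d_i$ to elements $\partial x_i$. Induction on $t$ gives $\operatorname{im}\partial\cap G_t^{\oplus b}=\sum_iG_{t-d_i}\,\partial x_i$, and (AR) follows. ∎

We treat two cases together. In both, $H$ is a Hopf algebra with bijective antipode $S$, and $A\subseteq H$ is a noetherian subalgebra of finite GK dimension $n$.

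**Case I.** $A=H$ is as in Theorem A. Choose a finite-dimensional generating subcoalgebra $H_1$ containing $1$, and put $H_t=(H_1)^t$.

**Case II.** $H=\bigoplus_{i\ge0}H(i)$ is a graded Hopf algebra, $\varpi:H\to H(0)$ is the projection, and
$$A=\{h:(\varpi\otimes1)\Delta h=1\otimes h\}.$$
Then $A$ is connected graded. Multiplication $A\otimes H(0)\to H$ is bijective by the fundamental theorem of Hopf modules. Put $H_t=\bigoplus_{i\le t}H(i)$.

It suffices to consider left modules. In Case I, right modules are handled by $H^{\rm op}$. For Theorem B, the bosonization $\mathfrak B\#K$ has bijective antipode because its degree-zero part does. Taking $H=(\mathfrak B\#K)^{\rm cop}$ gives $A=\mathfrak B$. Taking $H=\mathfrak B\#K$ gives $A=S(\mathfrak B)\cong\mathfrak B^{\rm op}$.

In both cases put
$$F_t=A\cap H_t,\qquad v(t)=\dim F_t.$$
By Lemma 2.1, $F$ satisfies (AR) and computes the GK dimension of $A$ and of its finitely generated modules. There is an integer $c\ge1$ for which the following four properties hold.

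**(P1)** Each $H_t$ is a subcoalgebra, $H_sH_t\subseteq H_{s+t}$, $S^{\pm1}(H_t)\subseteq H_{ct}$, and $\Delta(F_t)\subseteq F_t\otimes H_t$.

Consequently, if $X$ is an $A$-module and $Z$ is an $H$-module, then $A$ acts diagonally on $X\otimes Z$. We say that an $A$-module is *free on* a subspace $B$ if the action map from $A\otimes B$ to the module is bijective.

**(P2)** If $P$ is free on $B$ and $Z$ is an $H$-module, then $P\otimes Z$ is free on $B\otimes Z$. The inverse of the action map is given by
$$ap\otimes z=a_1\cdot(p\otimes S(a_2)z).$$

**(P3)** The left regular $A$-module extends to an $H$-module with $H_s\cdot F_t\subseteq F_{s+t}$.

This is clear in Case I. In Case II, identify $A$ with the graded module $H/H\,H(0)^+$.

**(P4)** For every $A$-module $X$, the module $X\otimes A$ is free on $X\otimes1$. For every subspace $X_0\subseteq X$,
$$X_0\otimes F_t\subseteq F_t\cdot(F_{ct}X_0\otimes1).$$

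In Case I, the inverse of the action map is given by $x\otimes h=h_2\cdot(S^{-1}(h_1)x\otimes1)$. In Case II, for $a\in A(t)$ we have
$$a\cdot(x\otimes1)\in x\otimes a+\sum_{i\ge1}A(i)x\otimes A(t-i).$$
So the action map is unitriangular, and both claims follow by induction on $t$.

We write $\operatorname{Hom}_{A,\Gamma}$ for homomorphisms of $A$–$\Gamma$-bimodules.

**Lemma 2.2.** *Let $\Gamma$ be an algebra, and let $Z$ be an $H$–$\Gamma$-bimodule that is free of finite rank over $\Gamma$. Put $W=\operatorname{Hom}_\Gamma(Z,\Gamma)$. For finitely generated free $A$-modules $P$ there is a natural isomorphism of left $\Gamma$-modules*
$$\Phi:W\otimes\operatorname{Hom}_A(P,A)\longrightarrow\operatorname{Hom}_{A,\Gamma}(P\otimes Z,A\otimes\Gamma),$$
$$\Phi(\lambda\otimes\alpha)(p\otimes z)=\alpha(p)_1\otimes\lambda\big(S(\alpha(p)_2)z\big).$$

*Proof.* The antipode identity shows that $\Phi(\lambda\otimes\alpha)$ is $A$-linear, and naturality is clear. For $P=A$, (P2) identifies both sides with $A\otimes W$. Then $\Phi$ becomes $a\otimes\lambda\mapsto a_1\otimes\lambda\circ S(a_2)$. Its inverse is $a\otimes\lambda\mapsto a_1\otimes\lambda\circ S^2(a_2)$. ∎

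## 3. Tilings

A ring $\Gamma$ satisfies the *rank condition* if the identity of $\Gamma^a$ factors through $\Gamma^b$ only when $a\le b$. If a ring maps unitally to a ring satisfying the rank condition, then it satisfies the condition itself.

**Definition.** A *tiling of radius $R$* consists of:

* an algebra $\Lambda$, all of whose tensor powers satisfy the rank condition;
* an $H$–$\Lambda$-bimodule $V$;
* a bimodule map $\pi:A\otimes\Lambda\to V$ whose restriction to $F_R\otimes\Lambda$ is bijective.

**Proposition 3.1.** *Tilings of every radius exist.*

In Case II, take $\Lambda=k$ and $V=A/\bigoplus_{i>R}A(i)$. For the rest of this section assume Case I.

Polynomial growth lets us choose integers $D_j$ with
$$v(D_j+j)\le(1+1/j)\,v(D_j).\tag{3.1}$$
We will use the bijection $\beta$ of $H\otimes H$ given by $\beta(x\otimes y)=x_1\otimes x_2y$.

Let $U$ be a nonzero right coideal. The identity $u=\varepsilon(u_1)u_2$ shows that some $u\in U$ has $\varepsilon(u)=1$. For this $u$,
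$$1=u_1S(u_2)=S^{-1}(u_2)u_1,\qquad\text{with }u_1\otimes u_2\in U\otimes H.\tag{3.2}$$

The next lemma is due to Zhao and Zhou [ZZ, Theorem 3.2], who obtain a better constant. We include a proof.

**Lemma 3.2.** *For $0\ne a\in H$ there is $C_a$ such that $\dim X\le C_a\dim aX$ for every finite-dimensional subcoalgebra $X$.*

*Proof.* Let $q$ be the uniform dimension of $H_H$. Let $H$ act on the right on the second factor of $H\otimes H$. The right module
$$\Delta(a)(X\otimes H)=\Delta(a)\beta(X\otimes H)=\beta(aX\otimes H)$$
has uniform dimension $q\dim aX$.

Write $\Delta(a)=\sum_{i=1}^m a^i\otimes b^i$ with both families linearly independent. The span $U$ of the $a^i$ is a nonzero right coideal. So $Ux\neq0$ for every $x\ne0$, by (3.2).

Choose a maximal family of nonzero elements $x^1,\dots,x^p\in X$ for which the sum $Z=\sum_l Ux^l$ is direct. The nonzero submodules $\Delta(a)(x^l\otimes H)\subseteq Ux^l\otimes H$ are independent. Hence $p\le q\dim aX$.

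Let $\sigma:H\to Z$ be a linear projection. The equations $\sigma(a^ix)=0$ impose at most $m^2p$ linear conditions on $x\in X$. A nonzero solution would have $Ux\cap Z=0$, contradicting maximality. Therefore $\dim X\le m^2p\le m^2q\dim aX$. ∎

**Lemma 3.3.** *Let $F$ and $X$ be nonzero finite-dimensional subcoalgebras, and let $X^-$ be a subspace with $S(F)X^-\subseteq X$. Then every subspace $U\subseteq F$ satisfies*
$$\dim U\cdot\dim X^-\le\dim F\cdot\dim UX.$$

*Proof.* Let $Z$ be a finite-dimensional vector space. For a subspace $U\subseteq F\otimes Z$, define $UX\subseteq H\otimes Z$ by multiplying in the first factor, and put
$$\varphi(U)=\dim X^-\cdot\dim U-\dim F\cdot\dim UX.$$
This integer-valued function is supermodular:
$$\varphi(U)+\varphi(U')\le\varphi(U+U')+\varphi(U\cap U').$$
Let $\mu$ be its maximum on subspaces of $F$, which is the case $Z=k$. By supermodularity there is a largest subspace $U_0\subseteq F$ with $\varphi(U_0)=\mu$. We must show that $\mu\le0$.

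*Step 1. If $\bar U$ is the image of $U\subseteq F\otimes Z$ in $(F/U_0)\otimes Z$, then*
$$\varphi(U)\le\mu\dim Z-\frac{\dim\bar U}{\dim F}.\tag{3.3}$$

Choose a basis $z_1,z_2,\dots$ of $Z$. Define the spaces of leading terms
$$U^{(i)}=\{f\in F: f\otimes z_i\in U+F\otimes\langle z_1,\dots,z_{i-1}\rangle\}.$$
Then $\dim U=\sum_i\dim U^{(i)}$ and $\dim UX\ge\sum_i\dim U^{(i)}X$. Hence
$$\varphi(U)\le\sum_i\varphi(U^{(i)})\le\mu\dim Z=\varphi(U_0\otimes Z).$$
Apply this bound to $U\cap(U_0\otimes Z)$. Supermodularity then gives $\varphi(U)\le\varphi(U+U_0\otimes Z)$.

We may therefore assume $U\supseteq U_0\otimes Z$, so that each $U^{(i)}$ contains $U_0$. At least $\dim\bar U/\dim F$ of these inclusions are strict. For each strict one, $\varphi(U^{(i)})\le\mu-1$. This proves (3.3).

*Step 2. $U_0$ is a right coideal.*

Take $Y=F_{D_j}$, $Z=FY$ and $U=\beta(U_0\otimes Y)$. Since $u_1x\otimes u_2y=\beta(ux_1\otimes S(x_2)y)$, we have
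$$UX\subseteq\beta(U_0X\otimes S(X)Y).$$
By (3.1), both $FY$ and $S(X)Y$ have dimension at most $(1+o(1))\dim Y$ as $j\to\infty$. Hence $\varphi(U)\ge(\mu-o(1))\dim Y$. Since $\mu\geq0$, (3.3) gives $\dim\bar U=o(\dim Y)$.

Let $u\in U_0$, let $\xi\in F^*$ vanish on $U_0$, and put $a=\xi(u_1)u_2$. Then $aY\subseteq(\xi\otimes1)(\bar U)$, so $\dim aY=o(\dim Y)$. Lemma 3.2 forces $a=0$. Thus $\Delta(U_0)\subseteq U_0\otimes F$.

*Step 3.* If $U_0=0$, then $\mu=0$. Otherwise $1\in U_0S(F)$ by (3.2), so $X^-\subseteq U_0X$. Then $\mu\le\dim X^-\,(\dim U_0-\dim F)\le0$. ∎

We use the following theorem on noncommutative rank, which holds over every field [IQS].

> Let $E,E'$ be finite-dimensional vector spaces and $\mathcal S\subseteq\operatorname{Hom}_k(E,E')$ a subspace. Suppose that $\dim\mathcal S(U)\ge\dim U$ for every subspace $U\subseteq E$. Then $\mathcal S\otimes M_\ell(k)$ contains an injective map for some $\ell\geq1$.

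It is usually stated for $\dim E=\dim E'$. The general case follows by adding to $E$ a summand on which all maps to $E'$ are allowed.

*Proof of Proposition 3.1.* Put
$$F=F_R,\quad X^-=F_{D_j},\quad X=F_{D_j+cR},\quad a=\dim X^-,\quad m=\dim F.$$
Let $\mathcal S$ consist of the maps $F^{\oplus a}\to(FX)^{\oplus m}$ given by right multiplication by $a\times m$ matrices over $X$. Let $U\subseteq F^{\oplus a}$, and let $U'\subseteq F$ be the span of the coordinates of its elements. Then $\mathcal S(U)=(U'X)^{\oplus m}$. By Lemma 3.3,
$$\dim\mathcal S(U)=m\dim U'X\ge a\dim U'\ge\dim U.$$

The quoted theorem gives an integer $\ell$ and a subspace $Y_j\subseteq X^{\oplus m\ell}$ of dimension $a\ell$ such that $F\otimes Y_j\to H^{\oplus m\ell}$ is injective. Let $V_j$ be the image of this map. It has dimension $m\ell\,v(D_j)$, while
$$F_tV_j\subseteq(F_{D_j+(c+1)R+t})^{\oplus m\ell}.$$
By (3.1), for each fixed $t$,
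$$\dim(F_tV_j/V_j)=o(\dim Y_j).\tag{3.4}$$

Choose linear projections $p_j$ of $H^{\oplus m\ell}$ onto $V_j$. For $h\in H$ put
$$\rho_j(h)=p_jh|_{V_j}\in\operatorname{End}(V_j)=\operatorname{End}(F)\otimes\operatorname{End}(Y_j).$$
By (3.4), the map $\rho_j(gh)-\rho_j(g)\rho_j(h)=p_jg(1-p_j)h|_{V_j}$ has rank $o(\dim Y_j)$. Define
$$\Lambda=\prod_j\operatorname{End}(Y_j)\Big/\{(x_j):\operatorname{rank}x_j=o(\dim Y_j)\}.$$
The $\rho_j$ induce an algebra map $\rho:H\to\operatorname{End}(F)\otimes\Lambda$. This makes $V=F\otimes\Lambda$ an $H$–$\Lambda$-bimodule.

For $f\in F$ and $y\in Y_j$ we have $\rho_j(f)(1\otimes y)=f\otimes y$. So the bimodule map $\pi(h\otimes\lambda)=\rho(h)(1\otimes\lambda)$ restricts to the identity on $F\otimes\Lambda$.

Finally, $\Lambda^{\otimes N}$ maps unitally to the ring defined in the same way from the spaces $Y_j^{\otimes N}$. Comparing ranks of matrices shows that this ring satisfies the rank condition. ∎

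## 4. Two rank inequalities

We return to both cases. Let $M$ be a finitely generated left $A$-module. Choose a resolution $P\to M$ in which $P_j$ is free on a finite-dimensional space $B_j$. Put $(P_j)_t=F_tB_j$, and let $M_t$ be the image of $(P_0)_t$ in $M$.

Fix $N\ge0$ and put $E=\operatorname{Ext}^N_A(M,A)$. Let $E_t\subseteq E$ consist of the classes of cocycles $\alpha:P_N\to A$ with $\alpha(B_N)\subseteq F_t$. These finite-dimensional spaces exhaust $E$, and $E_tF_s\subseteq E_{t+s}$.

**Proposition 4.1.** *There are positive integers $C$ and $r$ such that, for all $R>Nr$,*
$$\dim E_R\le\dim B_N\cdot v(CR)\left(1-\frac{v(R-Nr)}{v(R)}\right)^{N},\tag{4.1}$$
$$\dim E_R\le\dim M_{CR}\cdot\left(\frac{v(CR)}{v(R)}\right)^{N+1}.\tag{4.2}$$

*Proof.* Choose $r_0\ge1$ with $\partial B_{j+1}\subseteq F_{r_0}B_j$ for all $j<N$, and put $r=cr_0$. Take a tiling $(\Lambda,V,\pi)$ of radius $R>Nr$. All constants below are independent of $R$ and of the tiling.

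Put
$$L=A\otimes\Lambda,\quad L_t=F_t\otimes\Lambda,\quad J=\ker\pi,\quad J_t=J\cap L_t,\quad V_t=\pi(L_t).$$
For $t\ge R$, the $\Lambda$-module $J_t\cong L_t/L_R$ is free of rank $v(t)-v(R)$. For $t\le R$, the $\Lambda$-module $V/V_t$ is free of rank $v(R)-v(t)$.

Let $s:V\to L_R$ be the inverse of $\pi|_{L_R}$. By (P3), we have $H_rV_t\subseteq V_{t+r}$ and
$$s(hx)=h\,s(x)\qquad(h\in H_r,\ x\in V_{R-r}).\tag{4.3}$$

Exponents on $V$ and $J$ denote tensor powers over $k$. In tensor products, $A$ acts diagonally, and each factor $V$, $J$ or $L$ carries its own copy of $\Lambda$. Put $\Gamma=\Lambda^{\otimes(N+1)}$.

We compare two complexes of $A$–$\Gamma$-bimodules augmented to $M\otimes V^{N+1}$:
$$Q_j=P_j\otimes V^{N+1}\quad(j\ge0),\qquad T_j=M\otimes J^j\otimes L\otimes V^{N-j}\quad(0\le j\le N).$$
By (P2), $Q$ is a resolution by free bimodules. The differential of $T$ applies $\pi$ to $L$ and includes the last factor $J$ into $L$. The augmentation of $T_0$ just applies $\pi$.

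**Step 1. A chain map $f:Q\to T$ that vanishes on most generators.**

We construct bimodule maps
$$u_j:P_j\otimes V^j\to M\otimes J^j\quad\text{with}\quad u_j(\partial\otimes1)=0,$$
starting with the augmentation $u_0$. Given $u_j$, use (P2) to define a bimodule map
$$f'_j:P_j\otimes V^{j+1}\to M\otimes J^j\otimes L,\qquad f_j'(p\otimes w\otimes x)=u_j(p\otimes w)\otimes s(x),$$
for $p\in B_j$, $w\in V^j$ and $x\in V$. Then $(1\otimes\pi)f_j'=u_j\otimes1$. Hence $u_{j+1}=f'_j(\partial\otimes1)$ takes values in $M\otimes J^{j+1}$, and $u_{j+1}(\partial\otimes1)=0$. The maps $f_j=f'_j\otimes1_{V^{N-j}}$ form a chain map lifting the identity.

For $a\in F_{r_0}$ and $p\in B_j$, (P2) gives
$$f'_j(ap\otimes w\otimes x)=a_1\,u_j(p\otimes S(a_4)w)\otimes a_2\,s(S(a_3)x).\tag{4.4}$$
Here $a_1\in F_r$, and $a_2$, $S(a_3)$, $S(a_4)$ lie in $H_r$. We claim that, for $j\le N$:

1. $u_j(B_j\otimes V^j)\subseteq M_{jr}\otimes(J_{R+jr})^j$;
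2. $u_j(p\otimes x^1\otimes\cdots\otimes x^j)=0$ whenever $p\in B_j$ and some $x^i\in V_{R-jr}$.

Both are trivial for $j=0$. Claim 1 follows from (4.4) by induction.

For Claim 2, take $p'\in B_{j+1}$ and consider $u_{j+1}(p'\otimes w\otimes x)=f_j'(\partial p'\otimes w\otimes x)$. There are two cases.

* Suppose a factor of $w$ lies in $V_{R-(j+1)r}$. Then the corresponding factor of $S(a_4)w$ lies in $V_{R-jr}$. So (4.4) vanishes by induction.
* Suppose $x\in V_{R-r}$. By (4.3) and the antipode identity, (4.4) equals $u_j(ap\otimes w)\otimes s(x)$. Summing over the terms of $\partial p'$ gives $u_j(\partial p'\otimes w)\otimes s(x)=0$.

**Step 2. A chain map $g:T\to Q$ with a linear degree bound.**

By (P4) and (P2), $T_j$ is free over $A$ on the $\Gamma$-submodule
$$Z_j=M\otimes J^j\otimes(1\otimes\Lambda)\otimes V^{N-j}.$$
Define $(T_j)_t$ and $(Z_j)_t$ by replacing $M,J,L$ with $M_t,J_t,L_t$. Put $(Q_j)_t=(P_j)_t\otimes V^{N+1}$. The differential of $T$ preserves the filtration. The formulas in (P4) and (P2) give
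$$(T_j)_t\subseteq F_t\cdot(Z_j)_{(c+1)t}.\tag{4.5}$$

Let $\Omega_0=M$. For $j\geq1$, let $\Omega_j=\partial P_j$, with the filtration induced from $P_{j-1}$. Choose a basis of $\Omega_j$ adapted to its filtration and apply (AR). This gives a constant $C'$ and $k$-linear sections $\tau_j:\Omega_j\to P_j$, for $j\le N$, such that
$$\tau_j((\Omega_j)_t)\subseteq(P_j)_{C't}\qquad(t\ge1).$$

Let $g_{-1}$ be the identity of $M\otimes V^{N+1}$. Inductively, $g_{j-1}\partial$ maps $T_j$ into $\Omega_j\otimes V^{N+1}$. Define $g_j$ to be $(\tau_j\otimes1)g_{j-1}\partial$ on $Z_j$, and extend it $A$-linearly. This gives a chain map of bimodules. By (4.5) and induction, there are constants $C_j$ with
$$g_j((T_j)_t)\subseteq(Q_j)_{C_jt}\qquad(t\ge1).\tag{4.6}$$

**Step 3. The exact rank.**

Let $W=\operatorname{Hom}_\Gamma(V^{N+1},\Gamma)$, a free left $\Gamma$-module of rank $v(R)^{N+1}$. Lemma 2.2 gives an isomorphism of complexes
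$$\Phi:W\otimes\operatorname{Hom}_A(P,A)\xrightarrow{\ \sim\ }\mathcal C:=\operatorname{Hom}_{A,\Gamma}(Q,A\otimes\Gamma).$$
Choose cocycles $\alpha_e$ representing the classes $e\in E_R$, depending linearly on $e$, with $\alpha_e(B_N)\subseteq F_R$. Define a left $\Gamma$-linear map
$$\theta:W\otimes E_R\to\mathcal C^N,\qquad\theta(\lambda\otimes e)=\Phi(\lambda\otimes\alpha_e)\circ g_N\circ f_N.$$
The map $gf$ lifts the identity, and $Q$ is a free resolution. By the comparison theorem, $\theta(\lambda\otimes e)$ differs from $\Phi(\lambda\otimes\alpha_e)$ by a coboundary.

Choose a $k$-linear map $\eta:\operatorname{Hom}_A(P_N,A)\to E_R$ that kills coboundaries and sends $\alpha_e$ to $e$. Then $(1\otimes\eta)\Phi^{-1}$ is a left inverse of $\theta$. So if $\theta$ factors through a free $\Gamma$-module of rank $b$, the rank condition gives
$$v(R)^{N+1}\dim E_R\le b.\tag{4.7}$$

**Step 4. Two factorizations of $\theta$.**

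Put $t=2(c+1)R$. By (4.6) and the formula for $\Phi$, there is a constant $C\ge2(c+1)$ such that every $\Phi(\lambda\otimes\alpha_e)g_N$ maps $(T_N)_t$ into $F_{CR}\otimes\Gamma$. By Claim 1 and (4.5),
$$f_N(B_N\otimes V^{N+1})\subseteq(T_N)_{2R}\subseteq A\cdot(Z_N)_t.\tag{4.8}$$

Identify cochains with their restrictions to $B_N\otimes V^{N+1}$. By Claim 2 and (4.8), the image of $\theta$ lies in
$$\operatorname{Hom}_\Gamma\big(B_N\otimes(V/V_{R-Nr})^N\otimes V,\ F_{CR}\otimes\Gamma\big).$$
This module is free of rank $\dim B_N\cdot(v(R)-v(R-Nr))^N\,v(R)\,v(CR)$. So (4.7) gives (4.1).

Also by (4.8), $f_N$ takes values in the sub-bimodule $A\cdot(Z_N)_t$, which is free over $A$ on $(Z_N)_t$. Restricting $\Phi(\lambda\otimes\alpha_e)g_N$ to $(Z_N)_t$ therefore factors $\theta$ through
$$\operatorname{Hom}_\Gamma\big((Z_N)_t,\ F_{CR}\otimes\Gamma\big).$$
This module is free of rank at most $\dim M_{CR}\cdot v(CR)^{N+1}$. So (4.7) gives (4.2). ∎

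## 5. Proof of Theorem C

**Lemma 5.1.** *Fix integers $C\ge1$ and $m\ge0$, and a real number $\delta>0$. There is $\kappa$ such that, for every large integer $T$, some integer $R\in[T,T^{1+\delta}]$ satisfies*
$$v(CR)\le\kappa\,v(R),\qquad v(R)-v(R-m)\le\kappa\,v(R)/R.$$

*Proof.* Put $q=2C$ and $\ell=\lfloor\delta\log_qT\rfloor$. For large $T$, the product of the ratios $v(q^{i+1}T)/v(q^iT)$ over $0\le i<\ell$ is at most $T^{(n+1)(1+\delta)}$. The $\ell$-th root of this bound is at most a constant $\kappa_0$ independent of $T$. So $v(qU)\le\kappa_0v(U)$ for some $U=q^iT$ with $i<\ell$.

Telescoping gives
$$\sum_{R=U+1}^{2U}\big(v(R)-v(R-m)\big)\le m\,v(2U).$$
Hence some $R\in(U,2U]$ has $v(R)-v(R-m)\le2m\kappa_0\,v(R)/R$. This $R$ also satisfies $v(CR)\le v(qU)\le\kappa_0v(R)$. ∎

Apply the lemma with $m=Nr$ and the constant $C$ of Proposition 4.1. Since $E_T\subseteq E_R$, there is a constant $\kappa'$ such that, for all large $T$,
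$$\dim E_T\le\kappa'R^{\,n+\delta-N}\qquad\text{and}\qquad\dim E_T\le\kappa'\dim M_{CR},\tag{5.1}$$
where $T\le R\le T^{1+\delta}$.

If $N>n$, take $\delta<N-n$. The first bound tends to zero, so $E=0$.

If $N\le n$, use the inequality
$$\operatorname{GKdim}E\le\limsup_{T\to\infty}\frac{\log\dim E_T}{\log T}.$$
Letting $\delta\to0$ in (5.1) gives $\operatorname{GKdim}E\le n-N$ and $\operatorname{GKdim}E\le\operatorname{GKdim}M$.

If $M$ is finite-dimensional, the second bound in (5.1) is bounded independently of $T$. So $E$ is finite-dimensional. ∎

## 6. The Gorenstein property

The remaining step is a duality argument of a standard kind; compare [BZ, Lemma 3.2]. We use two standard facts, for which see [Bj].

**(F1)** Let $A$ be noetherian, of finite injective dimension on both sides. Then $\mathbb D=\operatorname{RHom}(-,A)$ is a duality between the bounded derived categories of finitely generated left and right modules. In particular, for finitely generated $M$, there is a spectral sequence with second page $\operatorname{Ext}^p_{A^{\rm op}}(\operatorname{Ext}^q_A(M,A),A)$. Its limit is $M$ in total degree $p-q=0$, and zero in other total degrees.

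**(F2)** Let $A$ be $\mathbb N$-filtered with $\operatorname{gr}A$ noetherian, and give $M$ a good filtration. Then $\operatorname{Ext}^i_A(M,A)$ has a good filtration whose associated graded module is a subquotient of $\operatorname{Ext}^i_{\operatorname{gr}A}(\operatorname{gr}M,\operatorname{gr}A)$.

**Lemma 6.1.** *Let $A$ be a noetherian algebra that is either a Hopf algebra with bijective antipode or connected graded. Suppose that, on both sides, $A$ has finite injective dimension and every $\operatorname{Ext}^i(k,A)$ is finite-dimensional. Then $A$ is AS-Gorenstein.*

*Proof.* Let $a\le b$ be the least and greatest degrees in which $\operatorname{Ext}_A^*(k,A)$ is nonzero. They exist by (F1). Define $a'\le b'$ in the same way on the right.

Let $X\ne0$ be a finite-dimensional right module, graded in the graded case. Then $\operatorname{Ext}^p(X,A)$ vanishes for $p\notin[a',b']$ and is nonzero for $p=a'$ and $p=b'$. In the graded case, this follows from a composition series of $X$. In the Hopf case, it follows from the formula
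$$\dim\operatorname{Ext}^p(X,A)=\dim X\cdot\dim\operatorname{Ext}^p(k,A).\tag{6.1}$$
This formula is Lemma 2.2 for $A^{\rm op}$ with $\Gamma=k$; that lemma uses no filtration.

So in the spectral sequence for $M=k$, the corners $(p,q)=(b',a)$ and $(p,q)=(a',b)$ are nonzero and survive. Hence $b'=a$ and $a'=b$, and all four integers have a common value $d$. Now (6.1) holds in the graded case too, by exactness. The spectral sequence gives
$$\dim\operatorname{Ext}_A^d(k,A)\cdot\dim\operatorname{Ext}_{A^{\rm op}}^d(k,A)=1.$$
It remains to show that the injective dimension is at most $d$. By symmetry we consider only left modules.

*Hopf case.* Let $\Omega$ be a finitely generated $d$-th syzygy of $k$. Then $\operatorname{Ext}^i(\Omega,A)=0$ for $i>0$. Resolve $\operatorname{Hom}(\Omega,A)$ by finitely generated free modules and dualize. By (F1), this gives an exact sequence
$$0\to\Omega\to P^0\to P^1\to\cdots$$
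with all $P^i$ free.

Let $M$ be any module. By (P2), $\Omega\otimes M$ is a $d$-th syzygy of $M$. Tensoring the displayed sequence with $M$ shows that $\Omega\otimes M$ is also an arbitrarily high syzygy. Since $A$ has finite injective dimension,
$$\operatorname{Ext}^{d+i}(M,A)=\operatorname{Ext}^i(\Omega\otimes M,A)=0\qquad(i>0).$$

*Graded case.* Let $M\neq0$ be finitely generated and graded. Let $e$ be the largest integer with $\operatorname{Ext}^e(M,A)\ne0$. Since $\mathbb Dk\cong k[-d]$, duality and the graded Nakayama lemma give
$$\operatorname{Ext}_A^{d-e}(k,M)\cong\operatorname{Hom}_{A^{\rm op}}(\operatorname{Ext}^e_A(M,A),k)\ne0.$$
So $e\le d$. Fact (F2) extends this bound to ungraded modules. ∎

*Proof of Theorems A and B.* By Theorem C and Baer's criterion, the injective dimension is at most the GK dimension on both sides. Theorem C also shows that every $\operatorname{Ext}^i(k,A)$ is finite-dimensional. Apply Lemma 6.1. ∎

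*Proof of Corollary D.* Write $\operatorname{gr}H=\mathfrak B\#kG$, where $G$ is the group of group-like elements. The algebra $kG$ is a quotient of $\operatorname{gr}H$, so it is noetherian and $G$ is finitely generated. Since $kG\subseteq H$, the group $G$ has polynomial growth. By Gromov's theorem [Gr] it is nilpotent-by-finite, hence polycyclic-by-finite.

The algebra $\operatorname{gr}H$ is free over $\mathfrak B$ on both sides, so $\mathfrak B$ is noetherian. By [KL, Lemma 6.5],
$$\operatorname{GKdim}\mathfrak B\le\operatorname{GKdim}\operatorname{gr}H\le\operatorname{GKdim}H.$$
Theorem B shows that $\mathfrak B$ is AS-Gorenstein.

By [CDX, Theorem 1.3], the AS-Gorenstein property passes from a noetherian augmented algebra to its smash product with a polycyclic-by-finite group that preserves the augmentation. So $\operatorname{gr}H$ is AS-Gorenstein. The Hopf algebra $H$ is noetherian and has bijective antipode. By (F2) it satisfies the remaining hypotheses of Lemma 6.1. ∎
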